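# Sharp Gravitational Positivity Bounds at Finite $M_{Pl}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The sharp tree-level bounds on a massless scalar coupled to gravity use sum rules at $t=0$, where graviton loops diverge. Existing loop-level bounds avoid this point by shortening the range of momentum transfer, and they are weaker by $O(1)$ factors even as $M_{Pl}\to\infty$. We show that this loss is unnecessary. In every dimension $d\geq5$, a positive tree-level functional can be deformed into one that is finite with loops and still positive for all masses and spins. The tree-level bound then holds with an arbitrarily small change in its coefficients, up to a correction of relative order $\epsilon^\gamma$, where $\epsilon$ is the loop parameter and $\gamma<1$ is arbitrary. In $d=6$, the known tree-level functionals give $g_{2,0}\geq-19.2\,\kappa^2/M^2$ up to this correction. We prove that the crossing-symmetric method used so far at loop level cannot do better than $-32\,\kappa^2/M^2$.

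## 1 Motivation

Unitarity and causality restrict the Wilson coefficients of an effective field theory (EFT) through dispersion relations [1–3]. With gravity, the Coulomb pole prevents an expansion around $t=0$. Caron-Huot, Mazáč, Rastelli and Simmons-Duffin [4] solved this problem at tree level by smearing the twice-subtracted relation over $-M^2<t<0$, with $M$ the cutoff. To isolate a finite number of couplings, they combined it with higher-subtracted relations and their derivatives at $t=0$. They suspected that these remaining forward limits could be eliminated.

At finite $M_{Pl}$ this becomes necessary. Beadle, Isabella, Perrone, Ricossa, Riva and Serra [5], and Chang and Parra-Martinez [6], showed that graviton loops make the forward terms diverge. They turned to crossing-symmetric (CS) dispersion relations [8], whose smearing variable stops at $p^2=M^2/3$. Ref. [5] also used the fixed-$t$ (FT) improvement of Ref. [7], which converges only for $|t|\lesssim0.39M^2$. Both methods have small loop corrections, but their bounds are weaker than those of Ref. [4] already at leading order. Ref. [5] concluded that consistency with loops changes the bounds at $O(1)$, and asked whether some theories obey the new bounds while violating the old ones.

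Later work recovered the stronger bounds at tree level. Pasiecznik [9] extended CS relations to $p=M$, assuming that there are no states of very high spin below $\sqrt3M$. Peng, Rodina, Tokareva and Xu [10] reproduced them for $d\geq6$ with a primal method, using the forward terms of Ref. [4].

In this article we prove that the bounds of Ref. [4] survive loops. We measure the forward terms at a small momentum transfer $|t|\sim\mu^2$, which is independent of the one in the twice-subtracted relation. The use of finite $t$ to regulate loops goes back to Refs. [7, 11]. The difficulty is positivity. An optimal functional vanishes on some states, so even a small deformation can make it negative, and this deformation is not small at impact parameters beyond $1/\mu$. We construct explicit positive functionals that dominate the error for every mass and spin, and whose low-energy value is under control. The argument needs analyticity only at fixed real $t<0$.

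Section 2 states the assumptions. Section 3 constructs the new functionals. Section 4 derives the bounds and compares them with those of Refs. [5, 6]. Appendix A proves the estimates on partial waves, and Appendix B proves the limitation of methods with a shorter smearing range.

## 2 EFT Amplitudes and Arcs

### 2.1 Tree Level

We study $2\to2$ scattering of a massless, shift-symmetric scalar in $d\geq5$, in the conventions of Ref. [5] and in units $M=1$. The amplitude is

$$
\mathcal M=\kappa^2\Big(\frac{tu}{s}+\frac{us}{t}+\frac{st}{u}\Big)+H+\Delta\mathcal M,\qquad H=g_{2,0}\,x+g_{3,1}\,y+g_{4,0}\,x^2+\dots \tag{1}
$$

Here $\kappa^2=8\pi G$, $x=(s^2+t^2+u^2)/2$ and $y=stu$. The function $H$ collects all the renormalised contact terms, and $\Delta\mathcal M$ collects all the loops.

**Assumption I.** *The function $H$ is analytic in a neighbourhood of the region $|s|,|t|,|u|\leq1$. In this region $|H|\leq\lambda$, and also $\kappa^2\leq\lambda$.*

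Thus $M$ lies below the lightest heavy state, and $\lambda$ measures the tree-level interactions. No hierarchy among the couplings is assumed.

### 2.2 IR Effects

We use the variables

$$
\tau=-t,\qquad \nu=s-\frac\tau2,\qquad \omega=s(s-\tau)=\nu^2-\frac{\tau^2}{4},
$$

and we fix a maximal momentum transfer $\tau_0<1$, which can be arbitrarily close to $1$.

**Assumption II.** *For some $\epsilon\leq1$,*

$$
|\Delta\mathcal M|\leq\frac{\epsilon\lambda}{\tau}\qquad\text{for }\ |\nu|=1-\frac\tau2,\quad 0<\tau\leq\tau_0 . \tag{2}
$$

This defines the loop parameter $\epsilon$. It allows loops to be as singular as the Coulomb pole, and it imposes nothing on their derivatives. The one-loop amplitude of Refs. [5, 6] is finite on these circles, and its leading forward singularity is $\kappa^4s^3\tau^{(d-6)/2}$ up to logarithms. It therefore satisfies (2) with $\epsilon=O(\lambda)$ for all $d\geq5$.

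### 2.3 Fixed-$t$ Dispersion Relations

After using $s\leftrightarrow u$ symmetry, the arcs of Ref. [5] read

$$
a_n(\tau)=\oint_{|\nu|=1-\tau/2}\frac{d\nu}{2\pi i}\,\frac{\nu\,\mathcal M}{\omega^{n+2}},\qquad n\geq0 . \tag{3}
$$

At tree level, $a_n$ is the coefficient of $\omega^{n+1}$ in the amplitude. We have $x=\omega+\tau^2$ and $y=\tau\omega$, and graviton exchange equals $\kappa^2(\omega/\tau+2\tau+\tau^3/\omega)$. The pole therefore enters only $a_0$:

$$
a_n=\frac{\kappa^2}{\tau}\delta_{n,0}+a_n^H+a_n^\Delta .
$$

On the contour $|\omega|\geq1-\tau$. Setting $\tau_1=(1-\tau_0^2)/2$, the two assumptions give

$$
|a_n^\Delta(\tau)|\leq\frac{\epsilon\lambda}{\tau(1-\tau)^{n+2}}\quad(0<\tau\leq\tau_0),\qquad
|a_n^H(\tau)|\leq\frac{\lambda}{(1-\tau_1)^{n+2}}\quad(\tau\in\mathbb C,\ |\tau|\leq\tau_1). \tag{4}
$$

For the second estimate we used the fixed contour $|\nu|=1-\tau_1/2$. By Cauchy's inequality it extends, up to constants, to each derivative of $a_n^H$ on $[0,\tau_1/2]$.

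We call a functional

$$
\Theta=\sum_{n\geq0}\int_0^{\tau_0}d\tau\,w_n(\tau)\,a_n(\tau)
$$

*loop-safe* if its weights are smooth for $\tau>0$, vanish for $\tau\geq\tau_0$, and satisfy $\sum_n\int d\tau\,|w_n|\,\tau^{-1}(1-\tau)^{-n}<\infty$. By (4), its value $\Theta[\mathcal M]$ is finite.

The *kernel* $\Theta(s,\ell)$ of a functional is obtained by the replacement

$$
a_n(\tau)\to k_n(s,\tau)P(\tau),\qquad k_n=\frac{2s-\tau}{[s(s-\tau)]^{n+2}},\qquad P(\tau)=\mathcal P_\ell\Big(1-\frac{2\tau}{s}\Big), \tag{5}
$$

where $\mathcal P_\ell$ is the Gegenbauer polynomial with $\mathcal P_\ell(1)=1$.

**Assumption III.** *Loop-safe functionals obey the dispersion relation*

$$
\Theta[\mathcal M]=\frac1\pi\int_1^\infty ds\sum_{\ell\ \mathrm{even}}\rho_\ell(s)\,\Theta(s,\ell),\qquad\rho_\ell(s)\geq0 . \tag{6}
$$

This is the usual consequence of unitarity, fixed-$t$ analyticity, and growth of the smeared amplitude slower than $s^2$ [4, 5, 12]. A functional is *positive* if $\Theta(s,\ell)\geq0$ for all $s\geq1$ and all even $\ell$. A positive loop-safe functional gives the bound $\Theta[\mathcal M]\geq0$.

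We label heavy states by $s$ and by the impact parameter $b$, defined by

$$
b^2=\frac{4\ell(\ell+d-3)}{s}.
$$

Below, $c$ and $C$ are positive constants that can change from line to line. They never depend on the amplitude, on $s$ and $\ell$, or on the regulator $\mu$.

## 3 Removing the Forward Limit

### 3.1 Tree-Level Functionals

By a *tree-level functional of order* $r\geq1$ we mean

$$
\Phi=\int_0^{\tau_0}d\tau\,w(\tau)\,a_0(\tau)+\sum_{n\geq1}T_n[a_n], \tag{7}
$$

with the following properties.

1. The weight satisfies $|w(\tau)|\leq C\tau^\eta$ for some $0<\eta<1$.
2. Each $T_n$ is a distribution on $[0,\tau_0]$, with $|T_n[g]|\leq C_n\max_{j\leq r}\sup_{[0,\tau_0]}|g^{(j)}|$. The constants $C_n$ are at most $\tau_0^{2n}$ times a polynomial in $n$.
3. All but finitely many $T_n$ are supported at $\tau=0$.

Since $\tau_0^2<1-\tau_1$, the sum $\sum_nC_n(1-\tau_1)^{-n}$ converges. This controls every sum over $n$ below.

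The main example is the improved arc of Ref. [4],

$$
a_0^{\rm imp}(\tau)=a_0(\tau)-\sum_{n\geq1}\Big[(n+1)\tau^{2n}a_n(0)+\tau^{2n+1}a_n'(0)\Big]. \tag{8}
$$

Its tree-level value is $\kappa^2/\tau+g_{2,0}+g_{3,1}\tau$, and its kernel is

$$
k_0P-\frac{\tau^2(4s-3\tau)}{s^4(s-\tau)^2}+\frac{\tau^3b^2}{(d-2)\,s^3(s^2-\tau^2)} . \tag{9}
$$

Ref. [4] smears (8) with finite sums of powers of $\tau$ that are integrable against the pole. It also adds smeared null constraints $\mathcal X_k$, with $k\geq4$. Each $\mathcal X_k$ is proportional to the Taylor remainder of $a_{k/2-1}$ at order $k/2$, divided by $\tau^{k/2+1}$, plus a series in forward derivatives of higher arcs that converges like (8). All the functionals of Ref. [4], constructed for a threshold $\sqrt{\tau_0}$, are therefore of the form (7). They are positive for $s\geq\tau_0$, and in particular for $s\geq1$.

We now fix a positive functional (7) whose tree-level value, for every $H$, is

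$$
\Phi_{\rm tree}=c_0\kappa^2+c_2\,g_{2,0}+c_3\,g_{3,1}. \tag{10}
$$

We also fix an integer $N>r$ and set $\alpha=2+\eta$.

### 3.2 Two Positive Functionals

Let $h=d/2-2$, and define

$$
(\varphi,g)=\int_0^\infty d\tau\,\tau^h\varphi\,g,\qquad\nabla^2=4\tau\partial_\tau^2+2(d-2)\partial_\tau .
$$

These are the radial measure and the Laplacian in the $d-2$ transverse dimensions. Take a smooth radial function $\psi\geq0$ on $\mathbb R^{d-1}$, supported in $|k|\leq1/2$, and write its self-convolution as $F(|k|^2)$. Set $F_R(\tau)=R^{2-d}F(\tau/R^2)$, normalised so that $(F_R,1)=1$.

Superposing the scales $R$, we define

$$
Z_0=\int_0^{R_0}dR\,R^{\alpha-1}(F_R,a_0),\qquad
Z_\mu=\int_0^\mu\frac{dR}{R}\Big(\frac R\mu\Big)^{\alpha+2N}\big((-\nabla^2)^NF_R,\,a_1\big)+A_0Z_0 . \tag{11}
$$

Because $\alpha<d-2$, the weights are $O(\tau^{\eta/2})$ near the origin, so both functionals are loop-safe. In Appendix A we prove that, for small enough $R_0$, large enough $A_0$ and all $\mu\leq R_0$,

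$$
Z_0(s,\ell)\geq\frac{c}{s^3(1+b)^\alpha},\qquad
Z_\mu(s,\ell)\geq c\,W_\mu,\qquad W_\mu\equiv\frac{(1+b)^{2N}}{s^5(1+\mu b)^{2N+\alpha}} . \tag{12}
$$

We also prove there that $Z_0^{\rm imp}$, obtained from $Z_0$ by replacing $a_0$ with $a_0^{\rm imp}$, is a positive tree-level functional.

The low-energy value of $Z_\mu$ follows from (4). On $a_1^H$ we move the Laplacians back onto the arc, which gives $O(\lambda)$ uniformly in $R$. On $a_1^\Delta$ we use $(|\nabla^{2N}F_R|,\tau^{-1})\leq CR^{-2N-2}$, which holds for $d>4$. The integrals over $R$ converge because $\alpha>2$. Hence

$$
|Z_\mu[\mathcal M]|\leq C\lambda\big(1+\epsilon\,\mu^{-2N-2}\big). \tag{13}
$$

Equations (12) and (13) are the key point. The kernel of $Z_\mu$ grows like $b^{2N}$ up to $b\sim1/\mu$, while its tree-level value stays bounded as $\mu\to0$.

### 3.3 Smoothing the Functional

We first modify $\Phi$ slightly, so that its weights are smooth and its $a_0$ part is positive by itself at large $b$.

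For $\sigma\leq1$, define $\Phi^\sigma$ by replacing $a_n(\tau)$ with $\sigma^{2n}a_n(\sigma\tau)$ in (7). By homogeneity its kernel is $\sigma^{-3}\Phi(s/\sigma,\ell)$, which is non-negative for $s\geq1$. Its tree-level value is $c_0\kappa^2/\sigma+c_2g_{2,0}+\sigma c_3g_{3,1}$.

Let $\bar\Phi$ be the average of $\Phi^\sigma$ with a smooth probability density $\chi(\sigma)$ supported in $[1-\delta',1]$. It is a positive tree-level functional. For $\tau>0$ its weights are

$$
\bar w_n(\tau)=T_n\Big[\tau'\mapsto\frac1{\tau'}\Big(\frac\tau{\tau'}\Big)^{2n}\chi\Big(\frac{\tau}{\tau'}\Big)\Big],
$$

where $T_0$ denotes integration against $w$. The test function here is supported at $\tau'\sim\tau$. The weights are therefore smooth, and for all $j$,

$$
|(\tau\partial_\tau)^j\bar w_0|\leq C\tau^\eta,\qquad|(\tau\partial_\tau)^j\bar w_n|\leq C\tau^{-r-1}\quad(n\geq1). \tag{14}
$$

Only finitely many $\bar w_n$ are non-zero.

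Now set

$$
\Psi=\bar\Phi+\delta'Z_0^{\rm imp}.
$$

This is a positive tree-level functional, and it involves only $\kappa^2$, $g_{2,0}$ and $g_{3,1}$ at tree level. Given $\delta>0$, we fix $\delta'$ so small that

$$
|\Psi_{\rm tree}-\Phi_{\rm tree}|\leq\delta\,(\kappa^2+|g_{2,0}|+|g_{3,1}|). \tag{15}
$$

By (14) and the decay estimate (A.4), the $a_0$ part of the kernel of $\bar\Phi$ is at most $Cs^{-3}(1+b)^{-2-2\eta}$ in absolute value. The lower bound on $Z_0$ in (12) decays more slowly. The $a_0$ part $\Psi_0$ of the kernel of $\Psi$ therefore satisfies

$$
\Psi_0(s,\ell)\geq0\qquad\text{for all }s\geq1\text{ and }b\geq b_0, \tag{16}
$$

for some constant $b_0$. From now on $T_n$ and $C_n$ refer to $\Psi$.

### 3.4 Improvement at Finite $t$

Choose smooth functions $\phi_0,\dots,\phi_{N-1}$ supported in $[1,2]$, with $\int d\xi\,\xi^i\phi_j(\xi)=\delta_{ij}$ for $0\leq i,j<N$. Let $\phi_j^\mu(\tau)=\mu^{-2j-2}\phi_j(\tau/\mu^2)$. The map

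$$
\Pi_\mu g(\tau)=\sum_{j<N}\tau^j\int d\tau'\,\phi_j^\mu(\tau')\,g(\tau')
$$

uses $g$ only on $[\mu^2,2\mu^2]$, and it reproduces polynomials of degree less than $N$.

Let $\theta_\mu(\tau)=\theta(\tau/\mu^2)$ be a smooth cutoff, equal to $1$ for $\tau\leq\mu^2$ and to $0$ for $\tau\geq2\mu^2$. We define $\Psi^\mu$ by leaving the $a_0$ part of $\Psi$ unchanged and replacing each $T_n$ with

$$
T_n^\mu[g]=T_n\big[(1-\theta_\mu)g+\theta_\mu\Pi_\mu g\big]. \tag{17}
$$

We take $\mu$ small enough that $2\mu^2<\min(\tau_0,\tau_1/2)$, $\mu\leq R_0$ and $\mu\leq1/b_0$.

By Taylor's theorem, for $j\leq r$ the $j$-th derivative of $\theta_\mu(g-\Pi_\mu g)$ is at most $C\mu^{2(N-j)}\sup_{[0,2\mu^2]}|g^{(N)}|$. Hence

$$
\big|T_n^\mu[g]-T_n[g]\big|\leq C\,C_n\,\mu^{2(N-r)}\sup_{[0,2\mu^2]}|g^{(N)}| . \tag{18}
$$

Moreover, $T_n^\mu$ is integration against the smooth weight

$$
w_n^\mu=(1-\theta_\mu)\bar w_n+\sum_{j<N}T_n[\theta_\mu\tau^j]\,\phi_j^\mu .
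$$

Since $|T_n[\theta_\mu\tau^j]|\leq CC_n\mu^{2(j-r)}$, this weight satisfies

$$
w_n^\mu=0\ \text{ for }\tau\leq\mu^2,\qquad|(\tau\partial_\tau)^jw_n^\mu|\leq C\,C_n\,\tau^{-r-1}. \tag{19}
$$

For all but finitely many $n$ it is supported in $[\mu^2,2\mu^2]$. Thus $\Psi^\mu$ is loop-safe.

We apply (18) to $a_n^H$, and (19) to $a_n^\Delta$. The $a_0$ part contributes $O(\epsilon\lambda)$ to the loops. With (4) we obtain

$$
\big|\Psi^\mu[\mathcal M]-\Psi_{\rm tree}\big|\leq C\lambda\big(\mu^{2(N-r)}+\epsilon\,\mu^{-2r-2}\big). \tag{20}
$$

For the improved arc (8), the replacement (17) can be summed to all orders:

$$
a_0(\tau)-\int d\tau'\oint\frac{d\nu}{2\pi i}\,\nu\,\mathcal M(s,-\tau')\left[\phi_0^\mu(\tau')\Big(\frac1{(\omega-\tau^2)^2}-\frac1{\omega^2}\Big)+\frac{\phi_1^\mu(\tau')\,\tau^3}{\omega^2(\omega-\tau^2)}\right]. \tag{21}
$$

Here $\nu$, $\omega$ and the contour refer to the momentum transfer $\tau'$. The series converges for $\tau^2<1-2\mu^2$, which covers the whole range $\tau<1$ as $\mu\to0$. The smaller radius of convergence in Ref. [7] comes from evaluating all the arcs at the same $\tau$.

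### 3.5 Restoring Positivity

The functional $\Psi^\mu$ need not be positive. We bound its negative part in two regions.

**Impact parameters $b\leq1/\mu$.** For $n\geq1$ and $\tau\leq2\mu^2$, Eq. (A.2) gives

$$
|\partial_\tau^N(k_nP)|\leq C(1-\tau_1)^{-n}s^{-5}(1+b)^{2N}.
$$

Since $\Psi$ is positive, (18) implies

$$
\Psi^\mu(s,\ell)\geq-C\mu^{2(N-r)}s^{-5}(1+b)^{2N}.
$$

**Impact parameters $b\geq1/\mu$.** Here the $a_0$ part is non-negative by (16). To the other arcs we apply (19) and the decay estimate (A.5), which give

$$
\Psi^\mu(s,\ell)\geq-C\mu^{-2r}s^{-5}(1+\mu b)^{-\alpha}.
$$

In both regions, therefore, $\Psi^\mu(s,\ell)\geq-C\mu^{2(N-r)}W_\mu$. By (12) there is a constant $A$, independent of $\mu$, such that

$$
\Theta_\mu=\Psi^\mu+A\,\mu^{2(N-r)}Z_\mu \tag{22}
$$

is **loop-safe and positive for all $s\geq1$ and all even $\ell$.**

## 4 Bounds on Gravitational Amplitudes

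### 4.1 Bounds at Finite Coupling

The dispersion relation (6) gives $\Theta_\mu[\mathcal M]\geq0$. Inserting (13), (15) and (20), we find

$$
\Phi_{\rm tree}\geq-\delta\,(\kappa^2+|g_{2,0}|+|g_{3,1}|)-C\lambda\big(\mu^{2(N-r)}+\epsilon\,\mu^{-2r-2}\big). \tag{23}
$$

At fixed $\mu$ the loop correction is linear in $\epsilon$. It is the convergent integral of $\Delta\mathcal M$ against the weights of (22).

We can also let the regulator follow the coupling. With $\mu^{2N+2}=\epsilon$, the last term is $C\lambda\,\epsilon^{(N-r)/(N+1)}$, and $N$ is arbitrary. If $\epsilon$ is too large for this $\mu$ to be allowed, the resulting inequality holds after enlarging $C$, because $|\Phi_{\rm tree}|\leq C\lambda$. We have proved the following.

> **Main result.** Let $d\geq5$, and let $c_0\kappa^2+c_2g_{2,0}+c_3g_{3,1}\geq0$ be a bound obtained from a positive tree-level functional (7). For every $\delta>0$ and $\gamma<1$ there is a constant $C$ such that every amplitude satisfying Assumptions I–III obeys
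> $$
> c_0\kappa^2+c_2\,g_{2,0}+c_3\,g_{3,1}\geq-\delta\,(\kappa^2+|g_{2,0}|+|g_{3,1}|)-C\lambda\,\epsilon^\gamma . \tag{24}
> $$
> The constant depends only on $d$, the functional, $\delta$ and $\gamma$.

When the couplings scale together, $\lambda\sim\epsilon\sim\kappa^2$, the last term is $O(\kappa^{2+2\gamma})$. This is the size of a one-loop effect, up to an arbitrarily small power. Higher Wilson coefficients enter only through this term. In particular, $g_{4,0}$ need not be small compared with $\kappa^2$, as it was taken to be in Ref. [5].

### 4.2 Comparison with Previous Bounds

We now specialise to $d=6$ and restore $M$. The coupling $g_2$ of Ref. [4] equals $g_{2,0}/2$. That reference found, by numerical optimisation, positive functionals that give

$$
g_2\geq-9.57\,\frac{\kappa^2}{M^2},
$$

together with upper and lower bounds on $g_{3,1}$ that are linear in $g_2$ and $\kappa^2$. These functionals are our only numerical input.

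Applying (24) to the two bounds on $g_{3,1}$ gives $|g_{3,1}|\leq C(\kappa^2+|g_{2,0}|+\lambda\epsilon^\gamma)$ in units of $M$. We insert this into (24) for the bound on $g_2$, and take $\delta$ small and $\tau_0$ close to $M^2$. The result is

$$
\boxed{\;g_{2,0}\geq-19.2\,\frac{\kappa^2}{M^2}-C\,\frac{\lambda\,\epsilon^\gamma}{M^6}\;}\qquad(d=6). \tag{25}
$$

The earlier loop-level methods cannot reach this value, however large the basis of smearing functions and null constraints. In Appendix B we show that a positive functional whose smearing stops at $\tau_0$ never excludes, at leading order in the couplings, the point

$$
g_{2,0}=-\frac{32}{3}\frac{\kappa^2}{\tau_0},\qquad g_{3,1}=16\,\frac{\kappa^2}{\tau_0^2}. \tag{26}
$$

This gives the following comparison as $\epsilon\to0$.

| Method | $\tau_0/M^2$ | Lower bound on $g_{2,0}M^2/\kappa^2$ |
|---|---|---|
| CS relations [5, 6] | $1/3$ | at best $-32$ |
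| FT improvement [5, 7] | $(\sqrt{17}-1)/8$ | at best $-27.3$ |
| Smearing restricted to $-t\leq M^2/2$ | $1/2$ | at best $-21.3$ |
| Eq. (25) | arbitrarily close to $1$ | $-19.2$ |

The improvement is not limited to this one direction. Equation (24) applies to every supporting inequality of the region found in Ref. [4], in each dimension $d\geq5$.

## 5 Conclusions and Outlook

Graviton loops do not force a shorter smearing range, and they do not weaken positivity bounds at leading order. The forward limits of Ref. [4] can be replaced by measurements at small non-zero $t$. Positivity is then restored by adding a small multiple of an explicit functional.

This answers the question raised in Ref. [5] for theories that are weakly coupled up to the cutoff. Under Assumptions I–III, no such theory can violate the bounds of Ref. [4] by an $O(1)$ amount as $\epsilon\to0$. The restriction $|t|<M^2/2$ is a property of the particular sum rules used there.

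The result has three limitations. First, we have not evaluated the constant $C$, which grows as $\delta\to0$, $\gamma\to1$ or $\tau_0\to M^2$. We therefore establish the improvement for sufficiently small $M/M_{Pl}$, without giving the value at which it sets in. Second, the number in (25) relies on the numerical positivity checks of Ref. [4], whereas (24) and (26) are analytic. Third, the argument requires $d\geq5$. In four dimensions the Coulomb phase calls for a separate treatment, see for instance Refs. [6, 15].

A natural next step is to optimise directly over the sum rules (21), supplemented by (11), at fixed $\mu$. The one-loop amplitude of Refs. [5, 6] would then give the corrections to the full allowed region numerically.

## Appendix A: Estimates on Smeared Partial Waves

Throughout this appendix $s\geq1$ and $R\leq1$, and all constants are independent of $R$.

### A.1 Decay in Impact Parameter

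With $E=\tau\partial_\tau$, the Gegenbauer equation reads

$$
D_sP=b^2P,\qquad D_s=-\nabla^2+\frac4sE(E+d-3). \tag{A.1}
$$

Each derivative of $\mathcal P_\ell$ is a multiple of a Gegenbauer polynomial, so its modulus on $[-1,1]$ is largest at $1$. For $j\leq\ell$,

$$
\mathcal P_\ell^{(j)}(1)=\prod_{i<j}\frac{\ell(\ell+d-3)-i(i+d-3)}{d-2+2i},
$$

and higher derivatives vanish. It follows that

$$
|\partial_\tau^jP|\leq\Big(\frac{b^2}{2d-4}\Big)^j\qquad(0\leq\tau\leq s,\ j\geq0). \tag{A.2}
$$

Call $\varphi$ an *$R$-bump* if it is smooth on $[0,\infty)$, vanishes for $\tau\geq R^2$, and satisfies $|\partial_\tau^j\varphi|\leq CR^{2-d-2j}$ for each $j$. The function $F_R$ is an example.

In the pairing $(\cdot,\cdot)$, the operator $\nabla^2$ is symmetric and $E^\dagger=-E-h-1$. There are no boundary terms, since they carry a factor $\tau^{h+1}$. The operators $E$ and $R^2\nabla^2$ map $R$-bumps to $R$-bumps, and hence so does $R^2D_s^\dagger$. Using $b^{2m}(\varphi,P)=((D_s^\dagger)^m\varphi,P)$ and $|P|\leq1$, we obtain, for every $K$,

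$$
|(\varphi,P)|\leq C(1+Rb)^{-K}. \tag{A.3}
$$

Now let $v$ be smooth for $\tau>0$ and zero for $\tau\geq\tau_0$, with $|E^jv|\leq C\tau^\beta$ for all $j$. Split $v$ with a smooth partition of unity on the intervals $[R^2/16,R^2]$, where $R=1,\frac12,\frac14,\dots$ Each piece is $R^{2+2\beta}\tau^h$ times an $R$-bump. Therefore

$$
\Big|\int d\tau\,vP\Big|\leq C\sum_RR^{2+2\beta}(1+Rb)^{-K}.
$$

For $\beta=\eta$ and $K>2+2\eta$, this gives

$$
\Big|\int d\tau\,vP\Big|\leq C(1+b)^{-2-2\eta}. \tag{A.4}
$$

If instead $\beta=-r-1$ and $v$ vanishes for $\tau\leq\mu^2$, only $R\geq\mu$ contributes, and

$$
\Big|\int d\tau\,vP\Big|\leq C\mu^{-2r}(1+\mu b)^{-K}. \tag{A.5}
$$

In the main text we apply these estimates to a weight multiplied by $k_n$. For fixed $n$, each derivative of $k_n$ is $O(s^{-2n-3})$ on $[0,\tau_0]$. For $n\geq1$ and $\tau\leq\tau_1/2$, each derivative is at most $C(1-\tau_1)^{-n}s^{-5}$, uniformly in $n$.

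### A.2 Positivity at a Single Scale

Take $R\leq1/2$ and define

$$
Q_R=\big(F_R,(1-\tau/s)^hP\big).
$$

Consider a sphere of radius $\sqrt s/2$ in $\mathbb R^{d-1}$. Two points on it at angle $\arccos(1-2\tau/s)$ have squared distance $\tau$, and the invariant measure is proportional to $\tau^h(1-\tau/s)^hd\tau$. By the Funk–Hecke formula, $Q_R$ is a positive multiple of

$$
\iint F_R(|k-k'|^2)\,Y_\ell(k)Y_\ell(k'),
$$

where $Y_\ell$ is a real spherical harmonic of degree $\ell$. This integral is non-negative, because a self-convolution of a real radial function has a non-negative Fourier transform. This is Schoenberg's argument [13].

If $Rb\leq1$, then (A.2) gives $P\geq5/6$ on the support of $F_R$. Since $F_R\geq0$, we conclude that

$$
Q_R\geq0\ \text{ always},\qquad Q_R\geq c\ \text{ for }Rb\leq1. \tag{A.6}
$$

Next write $k_n=2s^{-2n-3}v_n(\tau/s)$, where $v_n(\xi)=(1-\xi/2)(1-\xi)^{-n-2}$. For an integer $m\geq0$, Eq. (A.1) gives

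$$
\big(F_R,(-\nabla^2)^m[v_nP]\big)=b^{2m}Q_R+(F_R,L_mP),\qquad L_m=(-\nabla^2)^m\circ v_n-(1-\tau/s)^hD_s^m . \tag{A.7}
$$

We need only $n=0,1$. To reorder $L_m$, we use $\nabla^2E=(E+1)\nabla^2$ and, for any function $f$ of $\xi=\tau/s$,

$$
[\nabla^2,f]=\frac1s\big(8f'E+4\xi f''+2(d-2)f'\big),\qquad[E,f]=\xi f'.
$$

The coefficient of $(-\nabla^2)^m$ in $L_m$ is $v_n-(1-\xi)^h$, which vanishes at $\xi=0$. Thus $L_m$ is a finite sum of terms

$$
\frac\tau s\,f(\tau/s)\,\nabla^{2m}\qquad\text{and}\qquad s^{i-m}f(\tau/s)\,E^j\nabla^{2i}\quad(i<m),
$$

with each $f$ smooth on $[0,1/4]$.

If $Rb\leq1$, then (A.2) gives $|E^j\nabla^{2i}P|\leq Cb^{2i}$ for $\tau\leq R^2$. Hence $|L_mP|\leq C(R^2b^{2m}+\sum_{i<m}b^{2i})$ there. If $Rb\geq1$, we note that $L_m^\dagger F_R$ is $R^{2-2m}$ times an $R$-bump, and we apply (A.3). The two cases combine to give, for every $K$,

$$
|(F_R,L_0P)|\leq\frac{CR^2}{(1+Rb)^K},\qquad|(F_R,L_NP)|\leq\frac{C(1+b)^{2N-2}}{(1+Rb)^K}. \tag{A.8}
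$$

### A.3 Superposing the Scales

For $K>\beta>0$, each of the integrals

$$
\int_0^{\bar R}dR\,R^{\beta-1}(1+Rb)^{-K}\qquad\text{and}\qquad\int_0^{\min(\bar R,1/b)}dR\,R^{\beta-1}
$$

lies between two constant multiples of $\bar R^\beta(1+\bar Rb)^{-\beta}$.

**The functional $Z_0$.** We use (A.6)–(A.8) with $n=m=0$, $\beta=\alpha$ and $\bar R=R_0$. This gives

$$
Z_0(s,\ell)\geq s^{-3}R_0^\alpha(1+R_0b)^{-\alpha}\,(c-CR_0^2), \tag{A.9}
$$

with $c$ and $C$ independent of $R_0$. For small $R_0$ this is the first inequality in (12).

**The functional $Z_0^{\rm imp}$.** The weight $w_*$ of $Z_0$ is non-negative and supported in $\tau\leq R_0^2$. By scaling, $\int d\tau\,w_*\tau^j$ is a positive constant times $R_0^{\alpha+2j}$. The two forward terms in (9) therefore contribute at least

$$
s^{-5}R_0^{\alpha+4}\big(c\,(R_0b)^2-C\big).
$$

This can be negative only when $R_0b$ is smaller than a fixed constant. In that region (A.9) is at least $cs^{-3}R_0^\alpha$, which dominates for small $R_0$. So $Z_0^{\rm imp}$ is positive. We fix such an $R_0$, also requiring $R_0^2\leq\min(\tau_0,\tau_1/2,1/4)$. Then $Z_0^{\rm imp}$ has the properties listed in Section 3.1, with exponent $\eta/2$ in place of $\eta$.

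**The functional $Z_\mu$.** We use (A.6)–(A.8) with $n=1$, $m=N$, $\beta=\alpha+2N$ and $\bar R=\mu$. The kernel of the first term of $Z_\mu$ in (11) is then at least

$$
s^{-5}(1+\mu b)^{-2N-\alpha}\big[c\,b^{2N}-C(1+b)^{2N-2}\big].
$$

This exceeds a constant multiple of $W_\mu$ for $b\geq b_1$, where $b_1$ is independent of $\mu$. For $b\leq b_1$ it is at least $-Cs^{-5}$, while $W_\mu\leq Cs^{-5}$ and $Z_0\geq cs^{-5}$. A large enough $A_0$ therefore gives the second inequality in (12) for all $b$.

## Appendix B: The Cost of a Shorter Smearing Range

In $d=6$, the FT and CS methods produce leading-order bounds of the form

$$
\int_0^{\tau_0}d\tau\,w(\tau)\Big(\frac{\kappa^2}{\tau}+g_{2,0}+g_{3,1}\tau\Big)\geq0,\qquad\int_0^{\tau_0}d\tau\,\frac{|w|}{\tau}<\infty, \tag{B.1}
$$

where $\tau=p^2$ in the CS case. We show that the point (26) satisfies every such bound.

Send $s\to\infty$ at fixed $b$. In both methods the higher-subtracted relations are $O(s^{-5})$, while the twice-subtracted kernel behaves as $4s^{-3}J_1(b\sqrt\tau)/(b\sqrt\tau)$. As observed in Ref. [4], positivity then requires the function $f(q)=w(q^2)/q^2$ on $\mathbb R^4$ to have a non-negative Fourier transform. After rescaling $\tau_0$ to $1$, it suffices to prove

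$$
\int d^4q\,f(q)\Big(\frac1{q^2}-\frac{32}3+16q^2\Big)\geq0 \tag{B.2}
$$

for every such $f$ supported in $|q|\leq1$.

We may assume that $f$ is smooth. Indeed, convolve $f$ with a smooth approximate identity that is radial, non-negative, compactly supported and positive definite. This preserves positive definiteness and enlarges the support by an arbitrarily small amount. The integral against $1/q^2$ converges in the limit by dominated convergence, since radial averaging cannot increase $1/q^2$ in four dimensions.

Rudin's theorem [14] states that a smooth, radial, positive-definite function supported in $|q|\leq1$ is a uniformly convergent sum of autocorrelations of smooth functions supported in $|k|\leq1/2$. Let $\varrho$ be one of these functions, and define

$$
Q=\int\varrho,\qquad\vec D=\int\vec k\,\varrho,\qquad S=\int k^2\varrho,\qquad\mathcal E[\varrho]=\iint\frac{\varrho(k)\,\overline{\varrho(k')}}{|k-k'|^2}.
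$$

Expanding $q^2=|k-k'|^2$, we see that (B.2) follows from

$$
\mathcal E[\varrho]\geq\frac{32}3|Q|^2-32\,\mathrm{Re}(\bar QS)+32|\vec D|^2 . \tag{B.3}
$$

The quantity $\mathcal E$ is the four-dimensional Coulomb energy, which is non-negative. Compare $\varrho$ with the distribution $\varrho_0$ made of two pieces. The first is a charge $Q$ spread uniformly over the ball $|k|\leq1/2$. The second is a surface charge proportional to $\vec D\cdot\vec k$, with dipole moment $\vec D$. The potential of $\varrho_0$ inside the ball and its energy are

$$
V(k)=Q\,(8-16k^2)+32\,\vec D\cdot\vec k,\qquad\mathcal E[\varrho_0]=\frac{16}3|Q|^2+32|\vec D|^2 .
$$

From $\mathcal E[\varrho-\varrho_0]\geq0$ we obtain

$$
\mathcal E[\varrho]\geq2\,\mathrm{Re}\int\bar\varrho\,V-\mathcal E[\varrho_0]=16|Q|^2-32\,\mathrm{Re}(\bar QS)+64|\vec D|^2-\mathcal E[\varrho_0],
$$

which is (B.3). This proves the claim made in (26).
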